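\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ub}{\bar u}
\newcommand{\E}{\mathcal E}
\newcommand{\lap}{\lessapprox}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Angular regularity and quasilinear waves]{Angular regularity does not replace radial symmetry for quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three dimensions, the equation $\Box u=\pt^2(u^2)$ is locally solvable in $H^s$ for $s>3/2$ if the data are radial, and for $s>2$ in general. We prove that no amount of angular regularity lowers the second threshold. For every $s<2$ there are smooth data, arbitrarily small together with any prescribed number of angular derivatives, whose solutions break down in arbitrarily short time. The main idea is to use focusing waves as a chain of lenses which turns a spherical pulse into a narrow beam.
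\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Box=\pt^2-\Delta$ on $\R\times\R^3$. We study the Cauchy problem
\begin{equation}\label{eq-W}
\Box u=\pt^2(u^2),\qquad u(0)=u_0,\quad \pt u(0)=u_1 .
\end{equation}
This is the lossless Westervelt equation of nonlinear acoustics. It is satisfied by $u=\pt U$ whenever $U$ solves John's equation \cite{John}
\begin{equation}\label{eq-J}
\Box U=\pt\big((\pt U)^2\big).
\end{equation}
For $|u|<1/2$, equation \eqref{eq-W} belongs to the class
\begin{equation}\label{eq-class}
\Box u+g(u)\Delta u=a(u)(\pt u)^2+b(u)|\nabla u|^2,\qquad g(0)=0,
\end{equation}
which is scale invariant in $\dot H^{3/2}$.

We first recall what is known. For general data, \eqref{eq-class} is locally well-posed in $H^s\times H^{s-1}$ for $s>2$, by Ponce and Sideris \cite{PS} when $g=0$ and by Smith and Tataru \cite{ST} in general. The index $2$ is sharp for quadratic wave equations by the counterexamples of Lindblad \cite{L96,L98}, which are concentrated along one light ray.

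Radial symmetry excludes such data. For $g=0$, Klainerman and Machedon \cite{KM} reached $s=2$. Hidano, Wang and Yokoyama \cite{HWY} proved the radial Glassey conjecture at this regularity, and Hidano, Jiang, Lee and Wang \cite{HJLW} reached every $s>3/2$. The radial theory also covers $g\ne0$. This was shown in \cite{HWY2} for $s=2$, and by Wang \cite{W} for all $s>3/2$ under a mild low frequency condition on $u_1$. In these results small solutions exist almost globally.

It is a familiar principle that radial symmetry can be traded for angular regularity. See Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO}, Sterbenz \cite{St}, and Fang and Wang \cite{FW}. For semilinear equations, it was suggested in \cite{HWY} that enough angular regularity lowers the well-posedness threshold to $\max(3/2,s_c)$, where $s_c$ is the scaling index. In the quasilinear setting, rotations play a similar role in the long time theory of smooth solutions (Metcalfe and Sogge \cite{MS}), and tangential smoothness compensates for very low regularity in the local theory of impulsive gravitational waves (Luk and Rodnianski \cite{LR}). This leads to the question whether the radial theory of \eqref{eq-class} extends to data with angular regularity. To our knowledge, the answer was not known for any $s\in(3/2,2)$. We show that it is negative in this whole range.

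Let $\Omega=(x_i\pa_j-x_j\pa_i)_{i<j}$ and
$$\|f\|_{H^{s,N}}=\sum_{|\alpha|\le N}\|\Omega^\alpha f\|_{H^s(\R^3)} .$$
By a \emph{solution} of \eqref{eq-W} on $[0,T]$ we mean a continuous function $u$ with $\pa u\in L^2_{\rm loc}([0,T]\times\R^3)$ and $u(0)=u_0$, such that
\begin{equation}\label{eq-weak}
\iint\big((u-u^2)\psi_{tt}-u\Delta\psi\big)\,dx\,dt=\int_{t=0}\big((1-2u_0)u_1\psi-(u_0-u_0^2)\psi_t\big)\,dx
\end{equation}
for all $\psi\in C^2_0([0,T)\times\R^3)$. This class contains every solution in $C_tH^s\cap C^1_tH^{s-1}$ with $s>3/2$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $s<2$, $N\in\N$ and $\ep>0$. There exist $u_0,u_1\in C_0^\infty(\R^3)$, supported in $|x|\le\ep$, with
$$\|u_0\|_{H^{s,N}}+\|u_1\|_{H^{s-1,N}}\le\ep ,$$
such that \eqref{eq-W} has no solution on $[0,\ep]$.

The data have the form $u_0=U_1$, $u_1=\Delta U_0/(1-2U_1)$, where $U_0\in C_0^\infty$ and $\|U_0\|_{H^{s+1,N}}\le\ep$. Hence the same conclusion holds for \eqref{eq-J} in $H^{s+1,N}\times H^{s,N}$.
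\end{thm}

Together with \cite{ST}, this determines the threshold.

\begin{cor}
Fix any $N\in\N$. Consider the assertion that there are $\ep,T>0$ such that \eqref{eq-W} has a solution on $[0,T]$ for all $C_0^\infty$ data of norm at most $\ep$ in $H^{s,N}\times H^{s-1,N}$. It is true for $s>2$ and false for $s<2$.
\end{cor}

\begin{rem}
Like other sharpness results, Theorem \ref{thm-main} concerns a model equation. We do not treat the endpoint $s=2$. The mechanism is quasilinear, so the theorem contradicts neither the semilinear suggestion of \cite{HWY} nor the Glassey conjecture.
\end{rem}

Here is the heuristic picture. A pulse of thickness $1/\la$ and slope $\mu$ on the unit sphere has $H^{s,N}$ norm about $\mu\la^{s-3/2}$. When it focuses, the integral of $|\pa u|$ along a ray is only about $\mu\log\la$. This explains the radial threshold $3/2$. Suppose instead that the pulse is compressed transversally by a factor $G$ and then remains parallel. Diffraction allows $G$ up to $\la^{1/2}$, and the pulse breaks if $\mu G\gg1$. This is compatible with a small norm exactly when $s<2$.

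The compression has to be produced by the solution itself. A wave of frequency $R$ which focuses on the path of the pulse has no effect at first order. At second order it acts as a lens of power about $R^{4-2s}$, which is large for $s<2$. Waves with angular regularity would all focus on the time axis, but a small smooth wave moves their foci to prescribed points of one light ray. We line up many lenses in this way, take $\la$ to be a high power of $R$, and tune the first lens to cancel the aberrations of the others.

Several ingredients have well-known origins. The final beam is of Lindblad's type. Rough metrics which guide waves were constructed, as prescribed coefficients, in \cite{ST2}. For the role of focusing in nonlinear geometric optics, see Joly, M\'etivier and Rauch \cite{JMR}. The identity \eqref{eq-ray} is a flat version of the structure of the null Ricci curvature used by Klainerman and Rodnianski \cite{KR} and in \cite{ST}. The last step is a test function argument in the tradition of \cite{John,Si,Zh,MP}.

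Section 2 collects three basic estimates. In Section 3 we construct a solution containing the lenses. Section 4 reduces its eikonal equation to a thin lens model, which is solved in Section 5. Theorem \ref{thm-main} is proved in Section 6.

\medskip
{\bf Notation.} We write $x=(y,z)$ with $y\in\R^2$, $\pa=(\pt,\nabla)$, and $D_r$ for the closed disk of radius $r$ about $0$ in $\R^2$. For functions of $(t,x)$, the norms $C^m$ and $H^m$ at a fixed time include time derivatives, while $H^m_x$ does not.

We may assume $3/2<s<2$. Put
$$\de=\frac{2-s}{N+3},\qquad M=\lceil4/\de\rceil,\qquad k=M+1,\qquad m=k+10 .$$
The large parameter is $R$, and
$$P=R^\beta,\qquad \eta=R^{-1/2}P^{3/2},\qquad G=P^J .$$
We write $A\lap B$ if $A\le CP^{C_0}B$, where $C_0$ depends only on $s$ and $N$. Only boundedly many derivatives and orders of decay, in terms of $s$ and $N$, will be used. We fix $\beta>0$ so small that $P^{C_0}\le R^{(2-s)/100}$ for all exponents $C_0$ which occur. Then we fix an integer $J\ge3/(\beta\de)$, so that
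\begin{equation}\label{eq-G}
G^\de\ge R^3 .
\end{equation}
Further constants are fixed in Section 3. The constants in $\lesssim$, $\simeq$, $\lap$ and $O(\cdot)$ may depend on all these choices, but not on $R$. The symbol $o(1)$ refers to $R\to\infty$.

We work on the time interval $[-R,R]$, with data at $t=-R$, and rescale at the end.

\section{Basic estimates}

For a function $\ub$ with $|\ub|\le1/4$, a curve $x(t)$ is \emph{causal} if $|\dot x|\le c:=(1-2\ub)^{-1/2}$. Let $\mathcal C(X)$ be the set of points with $t\ge t_0$ from which $X$ can be reached by a causal curve.

\begin{lem}[Finite speed of propagation]\label{thm-speed}
Let $u$ be a solution of \eqref{eq-W} on $[t_0,T]$, and let $X\in[t_0,T)\times\R^3$. Suppose that $\ub$ is a smooth solution near $\mathcal C(X)$, and that the data of $u$ and $\ub$ agree near $\mathcal C(X)\cap\{t=t_0\}$. Then $u(X)=\ub(X)$.
\end{lem}

\begin{proof}
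Define $\mathcal C_\sigma$ like $\mathcal C(X)$, with speed $c+2\sigma$. By the Arzel\`a--Ascoli theorem, it lies in any given neighborhood of $\mathcal C(X)$ when $\sigma>0$ is small. Put $v=u-\ub$ and $V=\int_{t_0}^tv$. Since $\mathcal C_\sigma$ contains the vertical segment below each of its points, $\pt(c^{-2}v-v^2)=\Delta V$ there. Multiplication by $v$ is legitimate in our class and gives
$$\pt\Big(\frac{v^2}{2c^2}-\frac23v^3+\frac12|\nabla V|^2\Big)-\operatorname{div}(v\nabla V)=\ub_tv^2 .$$
Suppose that $v=0$ on $\mathcal C_\sigma\cap\{t\le t'\}$, and let $X'\in\mathcal C_\sigma$ have time coordinate in $(t',t'+\sigma']$. Consider the backward cone with vertex $X'$, speed $c(X')+\sigma$ and base in $t=t'$. If $\sigma'$ is small, independently of $t'$ and $X'$, this cone lies in $\mathcal C_\sigma$, and $v$ is so small in it that the energy is positive and the lateral flux has the favorable sign. As $v=\nabla V=0$ on the base, Gronwall's inequality gives $v(X')=0$. Finitely many such steps reach $X$.
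\end{proof}

\begin{lem}[Stability]\label{thm-stab}
Let $I$ be an interval of length at most $2R$ with left endpoint $t_0$. Let $U_a$ be smooth, with all derivatives of $\pa U_a$ in $L^\infty(I;L^2)$. Put $u_a=\pt U_a$ and $f=\Box U_a-\pt(u_a^2)$, and assume
$$|u_a|\le1/8,\qquad \|\pa u_a\|_{(L^1\cap L^\infty)C^m}\lesssim1,\qquad \|f\|_{(L^1\cap L^\infty)H^m}\lap R^{-3/2}.$$
If smooth data with derivatives in $L^2$ satisfy $\|\pa(U-U_a)(t_0)\|_{H^m_x}\lap R^{-3/2}$, then the solution $U$ of \eqref{eq-J} is smooth on $I$, and
$$\|\pa(U-U_a)\|_{L^\infty H^m}\lap R^{-3/2}.$$
If in addition $\|u_a\|_{L^1C^m}\lesssim1$, then $\|\pt(U-U_a)\|_{L^1C^{m-3}}\lap R^{-3/4}$.
\end{lem}

\begin{proof}
With $E=U-U_a$ and $e=\pt E$ we have
$$(1-2u_a-2e)E_{tt}-\Delta E=2e\,\pt u_a-f .$$
As long as $e$ is small, the usual energy $\mathcal M\simeq\|\pa E\|_{H^m_x}$ satisfies
$$\mathcal M'\lesssim(\|\pa u_a\|_{C^m}+\mathcal M)\mathcal M+\|f\|_{H^m}.$$
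Since $R\cdot R^{-3/2}P^{C_0}\to0$, a continuity argument gives $\mathcal M\lap R^{-3/2}$ on $I$. Time derivatives are recovered from the equation.

Under the last assumption, $\Box E=\pt(2u_ae+e^2)-f$ has norm $\lap R^{-3/2}$ in $L^1H^{m-1}$. We apply the Strichartz estimate \cite{KT}
$$\|v\|_{L^4L^{12}}\lesssim\|\pa v(t_0)\|_{L^2}+\|\Box v\|_{L^1L^2}$$
to $\pa^\alpha e$, $|\alpha|\le m-2$. By Sobolev embedding, $\|e\|_{L^4C^{m-3}}\lap R^{-3/2}$. H\"older's inequality in time completes the proof.
\end{proof}

\begin{lem}[Pointwise decay]\label{thm-decay}
Let $\Box W=g$ for $t_0\le t\le2R$, with zero data at a time $t_0\in[-2R,-R/2]$. If
$$|\pa^\alpha g|\le g_*(t,|x|):=\<|t|+|x|\>^{-2}\<|t|-|x|\>^{-4},\qquad|\alpha|\le m+2,$$
then $\|W(t)\|_{C^{m+2}}\lesssim\<t\>^{-1}\log R$.
\end{lem}

\begin{proof}
The fundamental solution is positive. Hence, with $r=|x|$,
$$|W(t,x)|\le\frac1{2r}\iint_{|t'+r'-t|\le r,\ |t'|\le2R}r'g_*(t',r')\,dr'dt' .$$
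The integral of $r'g_*$ over all $|t'|\le2R$ is $O(\log R)$, which suffices when $r\ge\<t\>/4$. Its integral over a line $t'+r'=\alpha$ is $O(\<\alpha\>^{-1}\log R)$, which suffices when $r\le\<t\>/4$. Space derivatives commute with the problem. One time derivative produces in addition the free wave with data $(0,\pa_x^\alpha g(t_0))$, which is bounded by $\sup_r rg_*(t_0,r)\lesssim R^{-1}$. For further time derivatives we use the equation.
\end{proof}

\section{Focusing waves with angular regularity}

\subsection{A single lens}
Fix a real function $F$ with $\hat F\in C_0^\infty(\R\setminus\{0\})$ and $\|F'\|_{L^2}=1$. For a real function $a$ with $\hat a\in C_0^\infty(\R^2)$ and for small $b\in\R^2$, define
\begin{equation}\label{eq-h}
h=\frac{\eta}{(2\pi)^3}\iint e^{i(\xi(z+b\cdot y)+\zeta\cdot y/P+\nu(t-z))}\widehat{F'}(\xi)\hat a(\zeta)\,d\xi\,d\zeta ,
\end{equation}
where $\nu=(\xi^2+|\xi b+\zeta/P|^2)/(2\xi)$. Each exponential equals $e^{i\nu(t+\om\cdot x)}$ for a unit vector $\om$ within $O(1/P)$ of
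$$\om(b)=\frac{(2b,1-|b|^2)}{1+|b|^2}.$$
So $h$ is a real free wave which arrives from the direction $\om(b)$ and focuses at the origin. Dividing the integrand by $i\nu$, we get a free wave $H$ with $\pt H=h$.

\begin{lem}\label{thm-h}
For fixed $\alpha$ and $K$,
\begin{align}
|\pa^\alpha H|&\lap R^{-1/2}\<|t|+|x|\>^{-1}\<|t|-|x|\>^{-K},\label{eq-h1}\\
|\pa^\alpha H|&\lap R^{-1/2}\<|t|+|x|\>^{-K}\quad\text{if }|t-z|\le(|t|+|x|)/10 .\label{eq-h2}
\end{align}
There is a function $\mathcal F(\vt,\om)$, supported in $|\om-\om(b)|\lesssim1/P$, whose derivatives are $\lap R^{-1/2}\<\vt\>^{-K}$, such that for $-t\simeq|x|\simeq R$
\begin{equation}\label{eq-h3}
\big|\pa^\alpha\big(H-|x|^{-1}\mathcal F(t+|x|,x/|x|)\big)\big|\lap R^{-5/2}\<t+|x|\>^{-K}.
\end{equation}
\end{lem}

\begin{proof}
We have $H=\int_\R\int_{\Sp^2}e^{i\nu(t+\om\cdot x)}\mathcal A(\nu,\om)\,d\om\,d\nu$, where $\mathcal A$ is supported in $|\nu|\simeq1$, $|\om-\om(b)|\lesssim1/P$, and has derivatives $\lap R^{-1/2}$. Stationary phase at $\om=\pm x/|x|$, followed by integration by parts in $\nu$, gives \eqref{eq-h1} and \eqref{eq-h3}. On the support of $\mathcal A$, the vector $\om$ is close to the positive $z$-axis. So in the region of \eqref{eq-h2} the gradient of the phase in $(\nu,\om)$ has size $\gtrsim|t|+|x|$, and we integrate by parts.
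\end{proof}

Next we compute the quantity which will describe the action of $h$ on a wave front close to the plane $t=z$. On that plane put $\vt=z+b\cdot y$ and $Y=y/P$. By \eqref{eq-h}, $h=\eta F'(\vt)a(Y)$ there, and $\pt$ acts on $h$ as
$$\frac{1+|b|^2}2\pa_\vt+\frac1Pb\cdot\nabla_Y+\frac1{2P^2}\pa_\vt^{-1}\Delta_Y .$$
With all functions restricted to $t=z$, set
\begin{equation}\label{eq-N}
S[h]=-\int_{-\infty}^zh\,dz',\qquad \mathcal N[h]=S[h]\,\pt h+\frac12|\nabla_yS[h]|^2+\frac12h^2 .
\end{equation}
Thus $S[h]=-\eta F(\vt)a(Y)$. Integration by parts in $\vt$ gives, with $f_0=\|F\|_{L^2}^2$,
\begin{align*}
\int_\R\mathcal N[h]\,dz&=\eta^2\Big((1+|b|^2)a^2+\frac{f_0}{2P^2}\big(|\nabla a|^2-a\Delta a\big)\Big),\\
\int_\R\pt^2(h^2)\,dz&=\frac{\eta^2}{P^2}\Big((b\cdot\nabla)^2(a^2)+\frac{f_0}{2P^2}\big((\Delta a)^2-a\Delta^2a\big)\Big).
\end{align*}
The two terms in the last line are Schwartz functions of mean zero. Their Newtonian potentials are therefore bounded with all derivatives. We define $\Phi$ and $\Psi$ by
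\begin{equation}\label{eq-Phi}
\eta^2\Phi(Y)=\int_\R\mathcal N[h]\,dz+(-\Delta_y)^{-1}\int_\R\pt^2(h^2)\,dz,\qquad \Psi=\sup\Phi-\Phi\ge0 .
\end{equation}
Then $\Phi$ has bounded derivatives, it is even if $a$ is even, and
\begin{equation}\label{eq-Phi2}
\|\Phi-a^2\|_{C^k(\R^2)}\le C(a)\big(|b|^2+P^{-2}\big).
\end{equation}

Let $\de_1>0$ be a small constant depending only on $M$. Let $\mathcal B$ be the set of real polynomials $p(Y)$ of degree at most $M$ with $p(0)=0$ and $\|p\|_{C^k(D_2)}\le\de_1$.

\begin{lem}\label{thm-profile}
There are profiles $a_p$, depending continuously on $p\in\mathcal B$, such that for small $|b|$ and large $R$ the corresponding function $\Psi$ satisfies
$$\big\|\Psi-\tfrac12|Y|^2\big\|_{C^k(D_2)}\le\tfrac1{200},\qquad \big\|\nabla\big(\Psi-\tfrac12|Y|^2-p\big)\big\|_{C^{k-1}(D_2)}\le\de_1^2 .$$
It vanishes at a point of $D_1$. If $p=0$, then $\Psi(0)=0$ and $\nabla\Psi(0)=0$.
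\end{lem}

\begin{proof}
Take a radial $a_*\in C_0^\infty$, $a_*\ge0$, with $a_*^2=10-|Y|^2/2$ on $D_3$ and $a_*^2\le11/2$ elsewhere. Take $\chi\in C_0^\infty(D_3)$ equal to $1$ on $D_2$. Let $a_p$ be a smooth radial Fourier truncation of $(a_*^2-\chi p)^{1/2}$, at a frequency so high that $\|a_p^2-a_*^2+\chi p\|_{C^k}\le\de_1^2/2$ for all $p\in\mathcal B$. By \eqref{eq-Phi2}, $\Phi$ is within $\de_1^2$ of $a_*^2-\chi p$ in $C^k(\R^2)$. Hence its maximum is attained in $D_1$, and both bounds follow. If $p=0$, then $\Phi$ is even and strictly concave on $D_2$, so the maximum is at $0$.
\end{proof}

\subsection{Moving a focus}
The light rays of a solution $U$ of \eqref{eq-J} are the null geodesics of $-dt^2+(1-2\pt U)dx^2$. The next lemma provides a small smooth solution in which a piece of the unit sphere focuses, up to any given order, at a prescribed point near the origin.

\begin{lem}\label{thm-steer}
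Let $\om_0\in\Sp^2$, $0<\ell\le1/20$, $t_1=\ell-1$ and $n\in\N$. For $X=(t_X,x_X)$ near $0$ there is a solution $U^X$ of \eqref{eq-J} on $[-1,t_1]\times\R^3$, smooth in $(X,t,x)$, with $U^0=0$ and the following properties.
\begin{enumerate}
\item[(i)] It is supported in $|x-\om_0|\le5\ell$, and its data at $t=t_1$ are supported in $|x|\ge1$.
\item[(ii)] Consider the light ray which equals $x_X+(t_X-t)\om$ for $t$ near $t_1$. Its position $x(\om)$ at $t=-1$ satisfies $|x(\om)|=1+O(|\om-\om_0|^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu\in\Sp^2$ satisfy $\nu\cdot\om_0>1-\ell/2$, and let $f\in C_0^\infty(-\ell/2,\ell/2)$. At $t=t_1$, the plane wave $f(t+1-\nu\cdot(x-\om_0))$ is supported in $|x|\ge1$. Multiply its data at that time by a cutoff equal to $1$ for $|x-\om_0|\le2\ell$ and supported in $|x-\om_0|\le3\ell$. Take a linear combination of finitely many such data, with small coefficients $\alpha_i$, and solve \eqref{eq-J} backwards. Then (i) holds.

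Consider the map which sends $(X,\alpha)$ to the $n$-jet of $|x(\om)|-1$ at $\om_0$. It is smooth and vanishes at $(0,0)$. The speed of light is $1+\pt U+O(|\pt U|^2)$. Hence the derivative of $|x(\om)|$ at $(0,0)$ in the direction of one of our plane waves is
$$\int_{-1}^{t_1}f'\big(t+1+\nu\cdot(t\om+\om_0)\big)\,dt=-\frac{f(\nu\cdot(\om_0-\om))}{1+\nu\cdot\om}$$
for $\om$ near $\om_0$. By a choice of $f$ this equals any given power of $\nu\cdot(\om_0-\om)$. As $\nu$ ranges over an open set, these powers span all polynomials in $\om-\om_0$. So we can choose the finite family such that the derivative in $\alpha$ is onto the space of $n$-jets. The implicit function theorem gives $\alpha=\alpha(X)$.
\end{proof}

\subsection{The background solution}
Fix distinct vectors $b_1,\dots,b_J$ as small as Lemmas \ref{thm-h} and \ref{thm-profile} require, and put $\om_j=\om(b_j)$. Fix $\ell\le1/20$ such that the balls $|x-\om_j|\le8\ell$ are disjoint and lie in $z>1/2$. Fix $n\ge N+1/\beta$. With a small $d\le\ell/(4J)$, put
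$$Z_0=-2,\qquad Z_1=-1/P,\qquad Z_j=(j-1)d\quad(2\le j\le J+1),$$
and let $z_j=RZ_j$, $T_1=Rt_1$.

For $1\le j\le J$, let $h_j=\pt H_j$ be the wave \eqref{eq-h} with $b=b_j$, translated so that its focus is $t=z=z_j$, $y=0$. We use the profile $a_p$ for $j=1$ and $a_0$ for $j\ge2$. Let $\Psi_j$ be the corresponding functions \eqref{eq-Phi}. From now on $h=\sum_jh_j$.

The waves $h_j$ do not meet. Indeed, suppose that a point with $|t|\le2R$ is within $R^{1/2}$ of the light cones of two different foci $i,j$. Subtracting the equations of the cones, we get $|z_i-z_j||t-z|\lesssim R^{3/2}$, and so $|t-z|\lesssim R^{1/2}$. The point has distance $\gtrsim R$ from one of the foci, and \eqref{eq-h2} applies. Together with \eqref{eq-h1}, this shows
\begin{equation}\label{eq-cross}
\|h_ih_j\|_{H^{m+1}}\lesssim R^{-10}\qquad(i\ne j,\ |t|\le2R).
\end{equation}

For a function $f(t,x)$ and $-2R\le z\le R/2$, write
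$$[f](z)=\sup_{y\in\R^2,\ |t-z|\le2}\ \sum_{|\alpha|\le k+4}|\pa^\alpha f(t,y,z)| .$$
By \eqref{eq-h2},
\begin{equation}\label{eq-hslab}
[h](z)\lap R^{-1/2}\varrho(z),\qquad\varrho(z)=\sum_j\<z-z_j\>^{-20}.
\end{equation}

\begin{prop}\label{thm-back}
Let $\ep_1>0$. If $d$ is small and $R$ is large, then for every $p\in\mathcal B$ there is a function $\ub=\pt\bar U$ on $[-R,R]\times\R^3$, depending continuously on $p$, with the following properties.
\begin{enumerate}
\item[(i)] $\bar U$ is a smooth solution of \eqref{eq-J} outside
$$\mathcal K=\{t=T_1,\ |x|\ge R,\ z\ge R/2\}.$$
It vanishes where $t\le T_1$ and $z\le R/2$. We have $|\ub|\le1/4$, and $\ub=o(1)$ for $t>T_1$.
\item[(ii)] The data at $t=-R$ are supported in $|x|\le2R$, and
$$\|R^{-1}\bar U(-R,R\,\cdot)\|_{H^{s+1,N}}+\|\ub(-R,R\,\cdot)\|_{H^{s,N}}+\|R\,\ub_t(-R,R\,\cdot)\|_{H^{s-1,N}}\le\ep_1 .$$
\item[(iii)] Extend $\ub$ by zero to $t<-R$, $z\le R/2$. Then $w=\ub-h$ satisfies
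$$\sup_z[w](z)\lap R^{-1},\qquad\int_{-2R}^{R/2}[w](z)\,dz\lap R^{-3/4}.$$
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: $-R\le t\le T_1$.}
Fix $j$. Apply Lemma \ref{thm-steer} with $\om_0=\om_j$, and with $X$ the point $t=z=Z_j$, $y=0$. Put $c^{-2}=1-2\pt U^X$. Near the segment $x=-t\om_j$, $-1\le t\le t_1$, let $\phi$ solve $c^{-2}\phi_t^2=|\nabla\phi|^2$, with $\phi=t-t_X+|x-x_X|$ for $t$ near $t_1$. If $d$ is small, $\phi$ is smooth on a fixed neighborhood of the segment. Let
$$\mathcal T=2c^{-2}\phi_t\pt-2\nabla\phi\cdot\nabla+\pt(c^{-2}\phi_t)-\Delta\phi .$$
Define $V_1(t,x,\vt)$ and $V_2(t,x,\vt)$ by the transport equations
$$\mathcal TV_1=0,\qquad\mathcal TV_2=\phi_t^3(\pa_\vt V_1)^2,$$
with the following values at $t=t_1$:
$$V_1=\frac{R^{1/2}\chi_0(\phi)}{|x-x_X|}\,\mathcal F_j\Big(\vt,\frac{x-x_X}{|x-x_X|}\Big),\qquad V_2=0 .$$
Here $\mathcal F_j$ comes from \eqref{eq-h3}, and $\chi_0$ is a fixed cutoff with small support, equal to $1$ near $0$. The derivatives of $V_1,V_2$ are $\lap\<\vt\>^{-K}$. Put $\phi_R=R\phi(\cdot/R)$, $U^j=RU^X(\cdot/R)$ and
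$$V^j=\big(R^{-3/2}V_1+R^{-2}V_2\big)(t/R,x/R,\phi_R).$$

When we insert $U^j+V^j$ in \eqref{eq-J}, the error is
$$\pt(c^{-2}\pt V^j)-\Delta V^j-\pt\big((\pt V^j)^2\big).$$
The eikonal equation removes the terms without a derivative in the slow variables from the linear part. The transport equations then remove the terms of order $R^{-5/2}$ and $R^{-3}$. What remains is $\lap R^{-7/2}\<\phi_R\>^{-K}$ with its derivatives. So it is $\lap R^{-5/2}$ in $H^m$ at each time.

The functions $U^j+V^j$ have disjoint supports. We apply Lemma \ref{thm-stab} to their sum, and let $\bar U$ be the solution with the same data at $t=-R$. By finite speed of propagation, it is supported in the balls $|x/R-\om_j|\le8\ell$. By \eqref{eq-h1} and \eqref{eq-h3}, $\|\pa(V^j-H_j)(T_1)\|_{H^m_x}\lap R^{-3/2}$. Therefore
\begin{equation}\label{eq-T1}
\Big\|\pa\Big(\bar U-\sum_jU^j-\sum_jH_j\Big)(T_1)\Big\|_{H^m_x}\lap R^{-3/2}.
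\end{equation}

{\bf Step 2: the size of the data.}
The contribution of the $U^j$ to (ii) is at most $\ep_1/2$ if $d$ is small, because $U^0=0$. Recall that $\ub_t=\Delta\bar U/(1-2\ub)$. At $t=-R$, in the $j$-th ball, each of $\bar U-U^j$, $\ub-\pt U^j$ and $\ub_t-\pt^2U^j$ therefore has the form $f(x/R,\phi_R)$, where the derivatives of $f$ are $\lap R^{-3/2}\<\vt\>^{-K}$. On the support of $f$ we have $|x-x(\om_j)|\lesssim P^{-1}+|\phi|$.

By Lemma \ref{thm-steer}(ii), $\phi(-1,x)$ is a smooth positive multiple of $|x|-1-\varsigma(x/|x|)$, where $\varsigma$ vanishes to order $n$ in the direction of $x(\om_j)$. Since $\Omega|x|=0$ and $P^{N-n}\le R^{-1}$, on that support
$$|\Omega^\alpha\phi_R|\lesssim|\phi_R|+RP^{N-n}\lesssim\<\phi_R\>,\qquad1\le|\alpha|\le N .$$
The space derivatives of $\Omega^\alpha\phi_R$ are bounded. Hence $\|f(x/R,\phi_R)\|_{H^{3,N}}\lap R^{-1/2}$. The rescaling in (ii) costs a factor $R^{s-3/2}$, so these terms contribute $\lap R^{s-2}=o(1)$. This proves (ii).

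{\bf Step 3: $T_1\le t\le R$.}
We restart with the data of $\bar U-\sum U^j$ at $t=T_1$. By Lemma \ref{thm-steer}(i), this changes the data only on $\mathcal K$. Let $\Box W_j=\pt(h_j^2)$ with zero data at $T_1$, and let $W=\sum W_j$. By \eqref{eq-h1}, Lemma \ref{thm-decay} and the energy inequality,
$$\|h\|_{L^1C^{m+1}}\lap R^{-1/2},\qquad\|W_j(t)\|_{C^{m+2}}\lap\frac{R^{-1}}{\<t-z_j\>},\qquad\|\pa W\|_{L^\infty H^{m+1}}\lap R^{-1}.$$
The error of $U_a=\sum H_j+W$ in \eqref{eq-J} is
$$-\pt\Big(\sum_{i\ne j}h_ih_j+2hW_t+W_t^2\Big).$$
By \eqref{eq-cross} and the bounds above, it is $\lap R^{-3/2}$ in $(L^1\cap L^\infty)H^m$. In view of \eqref{eq-T1}, both parts of Lemma \ref{thm-stab} apply, and they give $\bar U$ for $t>T_1$. Now (i) is clear. For $t>T_1$ we have $w=W_t+\pt(\bar U-U_a)$, which satisfies (iii). For $t\le T_1$ and $|t-z|\le2$ we have $w=-h$, which is negligible by \eqref{eq-hslab}.
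\end{proof}

\section{The eikonal equation near a null plane}

A hypersurface $t=\tau(x)$ with $\tau_z>0$ is characteristic for $\ub$ when
\begin{equation}\label{eq-eik}
\tau_z=\sqrt{1-2\ub(\tau,x)-|\nabla_y\tau|^2}.
\end{equation}
We show that, close to $t=z$, this equation describes free propagation through $J$ thin lenses. Put $Z=z/R$, $Y=y/P$ and $I_j=[Z_j,Z_{j+1}]$ for $0\le j\le J$.

\begin{prop}\label{thm-model}
There are functions $S(z,y)$ and $\E(Z,Y,Q,\Xi)$, smooth for $Z$ in each $I_j$ and defined for all $Y\in\R^2$ and $|Q|,|\Xi|\le P^3$, with the following properties. If
\begin{equation}\label{eq-tau}
\tau=z+S(z,y)+\frac{P^2}R\Sigma(Z,Y),\qquad|\Sigma|,\ |\nabla_Y\Sigma|\le P^3,
\end{equation}
then
\begin{multline}\label{eq-model}
\tau_z-\sqrt{1-2\ub(\tau,x)-|\nabla_y\tau|^2}\\
=\frac{P^2}{R^2}\Big(\Sigma_Z+\frac12|\nabla_Y\Sigma|^2-\E(Z,Y,\Sigma,\nabla_Y\Sigma)\Big),
\end{multline}
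and $\tau$ is continuous exactly when
\begin{equation}\label{eq-jump}
\Sigma(Z_j+,Y)-\Sigma(Z_j-,Y)=P\Psi_j(Y),\qquad1\le j\le J .
\end{equation}
Moreover,
\begin{equation}\label{eq-E}
\int_{Z_0}^{Z_{J+1}}\|\E(Z,\cdot)\|_{C^k}\,dZ\le R^{-1/10}.
\end{equation}
The quantities $\|S(z)\|_{C^k}$, $S_z$ and $P^2R^{-2}\E$ are $o(1)$, and $\|S(z)\|_{C^k}\le R^{-5}$ for $z\le-R$.
\end{prop}

\begin{proof}
In this proof $h$, $h_t$ and $w$ are restricted to $t=z$. Let $S_1=S[h]$ and $\mathcal N=\mathcal N[h]$ as in \eqref{eq-N}. Define $S=S_1+S_2$, where
$$S_2=-\int_{-2R}^z(w+\mathcal N)\,dz'-\eta^2\sum_j\Psi_j(Y)1_{z>z_j}.$$
Since $\eta^2=P^3/R$, the continuity of $\tau$ is equivalent to \eqref{eq-jump}. By the explicit form of $S[h_j]$ and Proposition \ref{thm-back}(iii),
\begin{equation}\label{eq-S}
\|S_1(z)\|_{C^{k+3}}\lap R^{-1/2}\varrho(z),\qquad\|S_2(z)\|_{C^{k+1}}\lap R^{-3/4}.
\end{equation}
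For $z\le-R$ all terms of $S$ are rapidly decaying tails of the $h_j$.

The key point is that $\nabla_yS_2$ is smaller than \eqref{eq-S} suggests. We have $\Box w=\pt^2(\ub^2)$ and $\Box=(\pt+\pa_z)(\pt-\pa_z)-\Delta_y$. Integration along the lines $t=z$ gives
\begin{equation}\label{eq-ray}
-\Delta_y\int_{-2R}^zw\,dz'=\int_{-2R}^z\pt^2(\ub^2)\,dz'-\Big[(\pt-\pa_z)w\Big]_{-2R}^z .
\end{equation}
By \eqref{eq-Phi},
$$\eta^2\Delta_y\Psi_j=\int_\R\big(\pt^2(h_j^2)-\Delta_y\mathcal N[h_j]\big)\,dz .$$
So in $\Delta_yS_2$ the terms quadratic in $h_j$ cancel against the jump, up to an error $\lap R^{-1}\<z-z_j\>^{-2}$. Products of different $h_j$ are negligible. The terms containing $w$ in $\pt^2(\ub^2)$ contribute at most
$$\int\big([h][w]+[w]^2\big)\,dz\lap R^{-3/2}.$$
Consequently
$$\|\Delta_yS_2(z)\|_{C^k}\lap R^{-1}\sum_j\<z-z_j\>^{-2}+[w](z)+R^{-3/2},$$
and the integral of this over $z$ is $\lap R^{-1/2}$. We combine this with \eqref{eq-S} and the inequality $\|\nabla f\|_\infty^2\lesssim\|f\|_\infty\|\Delta f\|_\infty$. The result is
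\begin{equation}\label{eq-gradS}
\int\|\nabla_yS_2\|_{C^k}^2\,dz\lap R^{-5/4},\qquad\int\|\nabla_yS_2\|_{C^k}\,dz\lap R^{-1/8}.
\end{equation}

Now put
$$\tilde\sigma=\frac{P^2}RQ,\quad\tilde\xi=\frac PR\Xi,\quad\sigma=S+\tilde\sigma,\quad\xi=\nabla_yS+\tilde\xi,\quad u=\ub(z+\sigma,y,z).$$
Both $\tilde\sigma$ and $\tilde\xi$ are $\lap R^{-1}$. Formula \eqref{eq-model} holds with
$$\frac{P^2}{R^2}\E=\sqrt{1-2u-|\xi|^2}-1-S_z+\frac12|\tilde\xi|^2 ,$$
and this expression is $o(1)$. Since $S_z=-h-w-\mathcal N$, it equals
$$-(u-h-w-h_tS_1)-\frac12\big(|\xi|^2-|\tilde\xi|^2-|\nabla_yS_1|^2\big)-\frac12(u^2-h^2)+\mathcal R,$$
where $\mathcal R$ is a combination of $u^3$, $u|\xi|^2$ and $|\xi|^4$ with smooth coefficients.

We estimate the four terms in $L^1_z$, with values in $C^k$ of the variables $(Y,Q,\Xi)$. A derivative in $Y$ costs only a factor $P$. We use \eqref{eq-hslab}, \eqref{eq-S} and Proposition \ref{thm-back}(iii).
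\begin{itemize}
\item By Taylor's formula, the first term is $-h_t(S_2+\tilde\sigma)+O([h]\sigma^2+[w]|\sigma|)$. Its norm is $\lap R^{-5/4}$.
\item The second term is $-\nabla S_1\cdot(\nabla S_2+\tilde\xi)-\frac12|\nabla S_2|^2-\nabla S_2\cdot\tilde\xi$. By \eqref{eq-gradS}, its norm is $\lap R^{-9/8}$.
\item In the third term, $u-h$ is $\lap R^{-3/4}$ in $L^1_z$ and $u+h$ is $\lap R^{-1/2}$ in $L^\infty_z$. Its norm is $\lap R^{-5/4}$.
\item Both $u$ and $\xi$ are $\lap R^{-1/2}\varrho+R^{-3/4}$. So the norm of $\mathcal R$ is $\lap R^{-5/4}$.
\end{itemize}
As $dZ=dz/R$, the left side of \eqref{eq-E} is $\lap R\cdot R^{-9/8}$. This completes the proof.
\end{proof}

\section{Construction of the wave front}

We solve
\begin{equation}\label{eq-HJ}
\Sigma_Z+\frac12|\nabla\Sigma|^2=\E(Z,Y,\Sigma,\nabla\Sigma)
\end{equation}
with the jumps \eqref{eq-jump} in the direction of decreasing $Z$, in which the rays spread. The first lemma treats one interval. It loses no derivatives, which allows $k$ to be independent of $J$.

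\begin{lem}\label{thm-gap}
Let $[Z',Z'']$ be one of the $I_j$, and put $L=L(Z)=1+P(Z''-Z)$. Let $g$ be smooth, with $\|g-\frac12|Y|^2\|_{C^k(D_2)}\le1/100$. Then \eqref{eq-HJ} has a smooth solution on $|Y|\le3L/2$ with $\Sigma(Z'')=-Pg$. Along the ray which ends at $Y_0\in D_2$,
\begin{equation}\label{eq-char}
Y=Y_0+(L-1)\nabla g(Y_0)+O(P^{-20}),\qquad\nabla\Sigma=-P\nabla g(Y_0)+O(P^{-20}),
\end{equation}
where the errors are measured in $C^{k-1}(D_2)$. Moreover:
\begin{enumerate}
\item[(i)] $|(L/P)\nabla^2\Sigma+I|\le1/10$ and $\|\nabla\Sigma(Z)\|_{C^{k-1}(D_1)}\lesssim P$.
\item[(ii)] $\|\nabla\Sigma(Z')\|_{C^{k-1}(D_2)}\lesssim1$.
\item[(iii)] If $|g(0)|+|\nabla g(0)|\lesssim P^{-11}$, then $|\Sigma(Z,0)|+|\nabla\Sigma(Z,0)|\lesssim P^{-10}$, and the ray which ends at $0$ stays in $|Y|\lesssim P^{-10}$.
\end{enumerate}
\end{lem}

\begin{proof}
The characteristic system for $(Y,\Xi,Q)=(Y,\nabla\Sigma,\Sigma)$ is
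$$\dot Y=\Xi-\E_\Xi,\qquad\dot\Xi=\E_Y+\Xi\E_Q,\qquad\dot Q=\tfrac12|\Xi|^2+\E-\Xi\cdot\E_\Xi .$$
In the variables $(Y-Z\Xi,\ \Xi,\ Q-Z|\Xi|^2/2)$, its right side is $\lap R^{-1/10}$ in $L^1_ZC^{k-1}$, by \eqref{eq-E}. So its solutions with final values $(Y_0,-P\nabla g,-Pg)$ differ from those for $\E=0$ by $O(P^{-20})$ in $C^{k-1}(D_2)$. This gives \eqref{eq-char} and
$$Q=-Pg(Y_0)-\tfrac12P(L-1)|\nabla g(Y_0)|^2+O(P^{-20}).$$
In particular the solutions remain in the domain of $\E$.

The map $Y_0\mapsto Y/L$ is within $1/50$ of the identity in $C^{k-1}(D_2)$. It is therefore a diffeomorphism onto a set containing $D_{3/2}$, and its inverse is bounded in $C^{k-1}$. This gives the solution $\Sigma$ and (i). By \eqref{eq-char},
\begin{equation}\label{eq-grad}
\nabla\Sigma=\frac{Y_0-Y}{Z''-Z}+O(P^{-20})\qquad\text{when }Z''-Z\ge d,
\end{equation}
which gives (ii). Under the assumption of (iii), the ray with $Y_0=0$ has $|\Xi|+|Q|+P|Y|/L\lesssim P^{-10}$. The bound on $\nabla^2\Sigma$ transfers this to $Y=0$.
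\end{proof}

The \emph{rays} of a solution $\tau$ of \eqref{eq-eik} are the integral curves of $\nabla\tau$. Under \eqref{eq-tau} they are the rays of Lemma \ref{thm-gap}. Put $\rho=G^{-\de}$.

\begin{prop}\label{thm-front}
For large $R$ there are $p\in\mathcal B$ and a smooth solution $\tau=z+o(1)$ of \eqref{eq-eik} on $|y|\le1$, $-2R\le z\le z_{J+1}$, with the following properties.
\begin{enumerate}
\item[(i)] $\tau_z=1+o(1)$, and $|\pa^\alpha\tau|\lesssim1$ for $1\le|\alpha|\le k$.
\item[(ii)] For some $c_0=o(1)$, we have $\big|\tau+|x|-c_0\big|\lesssim|y|^{M+1}$ when $|z+R|\le1$.
\item[(iii)] The rays through $\{z=-R,\ |y|\le2\rho\}$ stay in $|y|\le1$ for $-R-1\le z\le z_J+1$. Along them, the differential of the map from the plane $z$ to the plane $z'$ has singular values $\simeq\Gamma(z)/\Gamma(z')$. Here $\Gamma$ is increasing, $\Gamma\simeq1$ for $|z+R|\le1$, and $\Gamma\simeq G$ for $z_J\le z\le z_J+1$.
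\item[(iv)] No causal curve of $\ub$ leads from a point with $t=-R>\tau(x)$, $|y|\le1$, $|z+R|\le1$ to a point with $t<\tau(x)$, $|y|\le1$, $z\le z_J+1$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: the solution for arbitrary $p$.}
We apply Lemma \ref{thm-gap} on $I_J$ with $g_J=|Y|^2/2$. Having solved on $I_j$, we apply it on $I_{j-1}$ with
$$g_{j-1}=\Psi_j-P^{-1}\Sigma(Z_j+,\cdot),$$
as \eqref{eq-jump} requires. For $j\ge2$ we have $\Psi_j(0)=0$ and $\nabla\Psi_j(0)=0$. So by induction Lemma \ref{thm-gap}(iii) applies on $I_J,\dots,I_1$. With Lemma \ref{thm-gap}(ii), this gives $\|\Sigma(Z_j+)\|_{C^k(D_2)}\lesssim1$ for $1\le j\le J$. By Lemma \ref{thm-profile}, each $g_{j-1}$ is then admissible.

The function $\tau$ in \eqref{eq-tau} is continuous and solves the smooth equation \eqref{eq-eik} on both sides of each plane $z=z_j$. Hence it is smooth. Its $y$-derivatives are controlled by Lemma \ref{thm-gap}(i), and its other derivatives by \eqref{eq-eik}. This proves (i).

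{\bf Step 2: the choice of $p$.}
For $\hat Y\in D_1$, let $\Theta(\hat Y)$ be the value of $RP^{-3}(\tau+|x|)$ at $z=-R$, $y=P^2\hat Y$. Expanding $|x|$, and recalling that $S$ is negligible there, we find in $C^k(D_1)$
\begin{equation}\label{eq-Theta}
\Theta(\hat Y)=P^{-1}\Sigma(-1,P\hat Y)+\frac P2|\hat Y|^2+O(R^{-1}).
\end{equation}
On $I_0$ we have $L(-1)=P$. Let $Y_0(\hat Y)$ be the endpoint at $Z_1$ of the ray through $(-1,P\hat Y)$. By \eqref{eq-grad},
\begin{equation}\label{eq-Theta2}
\nabla\Theta=\frac{Y_0(\hat Y)-\hat Y}{1-1/P}+O(P^{-20})\qquad\text{in }C^{k-1}(D_1).
\end{equation}
By \eqref{eq-char} and Lemma \ref{thm-profile}, $\hat Y$ differs from $Y_0+\nabla p(Y_0)$ by at most $\de_1^2+o(1)$ in $C^{k-1}$. Inverting this relation, we get
$$\|\nabla(\Theta+p)\|_{C^{k-1}(D_1)}\le C_M\de_1^2+o(1),$$
where $C_M$ depends only on $M$.

Let $T(p)$ be the Taylor polynomial of degree $M$ of $\Theta-\Theta(0)$ at $0$. It is continuous in $p$. Since $\de_1$ is small, $p\mapsto p+T(p)$ maps $\mathcal B$ into itself for large $R$. Brouwer's theorem gives $p$ with $T(p)=0$, and we fix this $p$.

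Then $\tau$ and $c_0-|x|$, with $c_0=\tau(0,-R)+R$, have the same $M$-jet in $y$ at $(0,-R)$. Near $z=-R$ both solve $|\nabla\tau|=1$, and the axis is a ray of both. Their difference is constant along the integral curves of the sum of their gradients. With (i), this gives (ii).

We also need Lemma \ref{thm-gap}(iii) on $I_0$. Since $\nabla\Theta(0)=0$, \eqref{eq-Theta} and \eqref{eq-Theta2} show that $\nabla\Sigma(-1,0)$ and $Y_0(0)$ are $O(P^{-20})$. By \eqref{eq-char}, $|\nabla g_0(0)|\lesssim P^{-20}$, and hence $|\nabla\Psi_1(0)|\lesssim P^{-11}$. As $\Psi_1\ge0$ is convex on $D_2$ and vanishes somewhere in $D_1$, also $\Psi_1(0)\lesssim P^{-11}$. So $|g_0(0)|\lesssim P^{-11}$, as required.

{\bf Step 3: the rays.}
Let $\Gamma$ be continuous, with $\Gamma(-R)=1$ and with $\Gamma L$ constant on each $I_j$. Since $L(-1)=P$ on $I_0$ and $L(Z_j)\simeq P$ on $I_j$, we have $\Gamma(z_J)\simeq P^J$. The claim on singular values follows from \eqref{eq-char}. In each interval, the distance between two rays grows by at most a constant factor as $Z$ increases, and one ray stays in $|Y|\lesssim P^{-10}$. So the rays in (iii) satisfy $|y|\lesssim\rho+P^{-9}$. This proves (iii).

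{\bf Step 4: there are no shortcuts.}
We have $L\le2P$ on every interval. Lemma \ref{thm-gap}(i) and (iii) therefore give
\begin{equation}\label{eq-edge}
\Sigma\le-1/5\quad\text{for }|Y|=1,\qquad\Sigma=o(1)\quad\text{for }|Y|\le1/P .
\end{equation}
Let $\iota_j$ be the indicator function of $[Z_j-1/R,Z_j)$, and put $e(Z)=\sup|\E(Z,\cdot)|+P^3\sum_j\iota_j(Z)$. Then $\int e=o(1)$. For all $Y\in\R^2$ define
$$\Sigma^\flat=-\frac1{10}-\int_{-2}^Ze-\sum_jP\Psi_j(Y)\big(1+R(Z-Z_j)\big)\iota_j(Z).$$
It satisfies \eqref{eq-jump}. Because $\Psi_j\ge0$ and $|\nabla\Sigma^\flat|^2\le P^3\sum\iota_j$, it is a subsolution of \eqref{eq-HJ}.

We claim that $\Sigma<\Sigma^\flat$ for $|Y|=1$. Where all $\iota_j$ vanish, this follows from \eqref{eq-edge}. Where $\iota_j=1$, equations \eqref{eq-HJ} and \eqref{eq-jump} give
$$\Sigma=\Sigma(Z_j-,Y)+o(1)\le-1/5-P\Psi_j+o(1)<\Sigma^\flat .$$
Hence the function equal to $\max(\Sigma,\Sigma^\flat)$ for $|Y|\le1$, and to $\Sigma^\flat$ elsewhere, is a subsolution with the jumps \eqref{eq-jump}. Let $\tau^\flat$ correspond to it under \eqref{eq-tau}. It is Lipschitz, $\tau^\flat=z+o(1)$ and $\tau^\flat_z=1+o(1)$. By \eqref{eq-model},
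$$|\nabla\tau^\flat|^2\le1-2\ub(\tau^\flat(x),x)\qquad\text{almost everywhere.}$$
By \eqref{eq-edge}, $\tau^\flat=\tau$ for $|y|\le1$.

Along a causal curve, $f(t)=t-\tau^\flat(x(t))$ therefore satisfies $f'\ge-C|f|$ wherever $|f|\le1$. For $-R\le t\le z_J+2$, all such points lie in the range of $z$ considered here. So $f$ cannot pass from positive to negative values, and (iv) follows.
\end{proof}

\section{Ill-posedness when $s<2$}

We now add a pulse just behind the front $t=\tau(x)$ and prove Theorem \ref{thm-main}. Let $\ub$ and $\tau$ be given by Propositions \ref{thm-back} and \ref{thm-front}, and put
$$\rho=G^{-\de},\qquad\mu=G^{-1+\de},\qquad\la=G^{2+3\de}.$$

\subsection{The data}
Take $\kappa\in C_0^\infty(D_1)$ with $0\le\kappa\le1$ and $\kappa=1$ on $D_{1/2}$. Take a nonzero $\kappa_1\in C_0^\infty(1/4,1/2)$ with $\kappa_1\ge0$. Define
$$v_0(x)=\frac\mu\la\,\kappa_1\big(\la(|x|-R-c_0)\big)\,\kappa(4y/\rho)\,1_{z<0}.$$
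At $t=-R$ we prescribe the data $(\ub+v_0,\ub_t)$. Since $\bar U$ vanishes near the support of $v_0$, they correspond to the data $(\bar U,\ub+v_0)$ for \eqref{eq-J}.

The rotation fields annihilate the radial factor of $v_0$, and each costs $R/\rho$ on the cutoff in $y$. Therefore, by \eqref{eq-G},
\begin{align}
\|v_0(R\,\cdot)\|_{H^{s,N}}&\lesssim R^{N+1}\rho^{-N}\mu\la^{s-3/2}\notag\\
&\le R^{N+1}G^{2s-4+(N+3)\de}=R^{N+1}G^{-(N+3)\de}=o(1).\label{eq-small}
\end{align}
Since $\rho^{M+1}\le G^{-4}=o(1/\la)$, Proposition \ref{thm-front}(ii) gives
\begin{equation}\label{eq-behind}
1/8\le\la(-R-\tau(x))\le3/4\qquad\text{on the support of }v_0 .
\end{equation}

Suppose that these data have a solution $u$ on $[-R,R]$, and put $v=u-\ub$. We claim that
\begin{equation}\label{eq-supp}
v(t,x)=0\qquad\text{if }-R\le t<\tau(x),\ |y|\le1,\ z\le z_J+1 .
\end{equation}
Let $X$ be such a point. If $t\ge T_1$, then $t-T_1\le(1-3\ell/4)R+2$, while the distance from $x$ to the spatial projection of $\mathcal K$ is at least $(1-\ell/4)R-2$. The speed of light is $1+o(1)$ after $T_1$. So $\mathcal C(X)$ does not meet $\mathcal K$, and $\ub$ is a smooth solution near it. By \eqref{eq-behind} and Proposition \ref{thm-front}(iv), it does not meet the support of $v_0$ either. Lemma \ref{thm-speed} now gives \eqref{eq-supp}.

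\subsection{The test function}
On the tube of rays in Proposition \ref{thm-front}(iii), let $\Pi(x)\in\R^2$ be the point where the ray through $x$ meets $z=-R$. Define $B$ and $A_0$ by
\begin{equation}\label{eq-transport}
\nabla\tau\cdot\nabla B=\ub_t(\tau,x)B,\qquad2\nabla\tau\cdot\nabla(A_0B)+A_0B\Delta\tau=0,
\end{equation}
with $A_0=B=1$ on $z=-R$. Since $\int[\ub]\,dz=o(1)$, we have $B\simeq1$. The second equation says that $(A_0B)^2\nabla\tau$ is divergence free. Hence $(A_0B)^2\simeq|\det\nabla_y\Pi|$, that is, $A_0\simeq\Gamma$.

We also have
\begin{equation}\label{eq-deriv}
|\pa^\alpha\Pi|+|\pa^\alpha\log A_0|+|\pa^\alpha\log B|\lesssim(R\Gamma)^{|\alpha|},\qquad|\alpha|=1,2 .
\end{equation}
To see this, let $\Pi_{z'}$ be the ray map from the plane $z$ to a plane $z'\le z$. The ray equation $dy/dz=\nabla_y\tau/\tau_z$ has bounded derivatives. Its second variation equation and Proposition \ref{thm-front}(iii) give
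$$|\nabla_y^2\Pi_{z'}|\lesssim\int_{z'}^z\frac{\Gamma(z'')}{\Gamma(z')}\Big(\frac{\Gamma(z)}{\Gamma(z'')}\Big)^2dz''\lesssim R\Big(\frac{\Gamma(z)}{\Gamma(z')}\Big)^2 .$$
The functions $\log A_0$ and $\log B$ are integrals along the rays of functions bounded in $C^2$. This gives \eqref{eq-deriv} for $y$-derivatives, and the transport equations give the rest. For $-R-1\le z\le-R$ the bounds are immediate.

Let $\gamma(z)$ be a cutoff with bounded derivatives, $0\le\gamma\le1$, equal to $1$ for $z\le z_J$ and to $0$ for $z\ge z_J+1$. Let $\chi(\vt)$ be a $C^2$ function equal to $(1-\vt)_+^4$ for $\vt\ge-1$ and to $0$ for $\vt\le-2$. Set
$$\omega=\kappa(\Pi/\rho)\gamma(z),\qquad A=A_0\omega^4,\qquad\varphi=B(x)(t-\tau(x)),\qquad\psi=A\,\chi(\la\varphi).$$
In $t\ge-R$, the function $\psi$ has compact support in the tube. Put $\mathcal L=(1-2\ub)\pt^2-\Delta$. Then
$$\mathcal L\psi=\la^2\chi''A\big((1-2\ub)\varphi_t^2-|\nabla\varphi|^2\big)-\la\chi'\big(2\nabla\varphi\cdot\nabla A+A\Delta\varphi\big)-\chi\Delta A .$$
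By \eqref{eq-eik} and \eqref{eq-transport},
\begin{align*}
(1-2\ub)\varphi_t^2-|\nabla\varphi|^2&=O\big((t-\tau)^2(1+|\nabla B|^2)\big),\\
2\nabla\varphi\cdot\nabla A+A\Delta\varphi&=(t-\tau)(2\nabla B\cdot\nabla A+A\Delta B)+O(A_0\omega^3|\gamma'|).
\end{align*}
In the region $\varphi\ge0$ we therefore obtain, using \eqref{eq-deriv},
\begin{equation}\label{eq-psi}
\begin{aligned}
|\mathcal L\psi|&\lesssim A_0\,\omega^2(1-\la\varphi)_+^2\big((R\Gamma/\rho)^2+\la|\gamma'|\big),\\
\psi_{tt}&\simeq\la^2A_0\,\omega^4(1-\la\varphi)_+^2 .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}
We subtract the identities \eqref{eq-weak} for $u$ and $\ub$, with initial time $-R$ and this $\psi$. The result is
$$-\int(v_0-v_0^2)\,\psi_t(-R,x)\,dx=\iint\big(v\,\mathcal L\psi-v^2\psi_{tt}\big)\,dx\,dt .$$
On the support of $v_0$ we have $B=1$ and $A\simeq1$, so $-\psi_t\simeq\la$ by \eqref{eq-behind}. Hence the left side is $\gtrsim\mu\rho^2/\la$.

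By \eqref{eq-supp}, only the region $\varphi\ge0$ contributes to the right side. There the integrand is at most $|\mathcal L\psi|^2/(4\psi_{tt})$. The support of $\psi$ has thickness $O(1/\la)$ in $t$, and its section at height $z$ has area $O(\rho^2/\Gamma^2)$. Since $A_0\simeq\Gamma$, \eqref{eq-psi} shows that the right side is at most a constant times
\begin{align*}
\frac{\rho^2}\la\int_{-R-1}^{z_J+1}\frac1\Gamma\Big(\frac{R^4\Gamma^4}{\rho^4\la^2}+|\gamma'|^2\Big)dz
&\lesssim\frac{\rho^2}\la\big(R^5G^{-1-2\de}+G^{-1}\big)\\
&\lesssim\frac{\rho^2}{\la G},
\end{align*}
where we used \eqref{eq-G} in the last step. We conclude that $G^\de=\mu G\lesssim1$, which is false for large $R$. So our data have no solution on $[-R,R]$.

Finally, equation \eqref{eq-W} is invariant under time translations and under $u\mapsto u(R\,\cdot)$. By Proposition \ref{thm-back}(ii) and \eqref{eq-small}, we obtain data supported in $|x|\le2$, of norm at most $2\ep_1$, without a solution on $[0,2]$. A further dilation by the factor $\ep/2$ changes the norms by a factor depending only on $\ep$ and $s$. Since $\ep_1$ is arbitrary, Theorem \ref{thm-main} follows. \qed

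\end{document}
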